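\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage{sectsty}
\allsectionsfont{\sffamily}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\der}{\partial}
\newcommand{\Diff}{\mathrm{Diff}\,S^1}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfS}{\mathsf{S}}

\begin{document}

\hrule
\begin{center}
\Large\bfseries\textsf{The Berry Phases of Reconstructed KdV\\ from the Chain Rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\hrule
\vspace{.8cm}

\begin{center}
\begin{minipage}{.92\textwidth}
\begin{center}{\bfseries\textsf{Abstract}}\end{center}
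A particle carried by a periodic KdV wave drifts at a definite average speed. Oblak and Kozyreff showed that, for generic uniformizable waves, the drift per period splits into dynamical, Berry and anomalous phases. Their derivation uses the symplectic geometry of the cotangent bundle of the Virasoro group. We give a short proof that needs only calculus. The chain rule separates the Schwarzian derivative into a part built from a diffeomorphism and a part built from its inverse. After one change of variables, the first part is the Berry term and the second is the anomalous term. No Hamiltonian is used, so the proof covers every Lie-Poisson equation of the Virasoro group.
\end{minipage}
\end{center}
\vspace{.4cm}

\section{Introduction and summary of results}
\label{sec1}

When the momentum of a mechanical system returns to its initial value, its configuration need not do so. A free rigid body, for instance, comes back rotated by an angle that has a dynamical part and a geometric part \cite{Montgomery,MMR}. Oblak and Kozyreff \cite{OK} found the counterpart of this effect for the Korteweg-de Vries (KdV) equation. There the angle measures the drift of particles, the geometric part is the Virasoro Berry phase of \cite{Oblak17}, and a third, `anomalous', part appears.

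Our aim is to prove their formula by elementary means. The original argument lifts the wave to the cotangent bundle of the Virasoro group, solves an auxiliary equation for the central coordinate, closes the resulting path, and evaluates the integral of the Liouville form in two ways. To reach an explicit formula it also imports three results: the coadjoint action that follows from the Bott cocycle, the closed form of the geometric action \cite{AS89,Oblak17}, and the stabilizers of uniform profiles \cite{LP,Witten}. Of all this we keep only the statement about stabilizers, which we prove in a few lines.

We know of no other proof for general periodic waves. Among later works, \cite{Oblak20} treats travelling waves for arbitrary Hamiltonians without returning to the phases, and \cite{BOP} carries the symplectic method over to the affine U(1) group.

\paragraph{Summary of results.} All functions and paths below are smooth. Primes and dots denote derivatives in $x$ and $t$, integrals over $x$ run from $0$ to $2\pi$, and integrals over $t$ run from $0$ to $T$. Fix $c\neq0$. Consider a wave profile $p(x,t)$ and a velocity field $\xi(x,t)$, both $2\pi$-periodic in $x$ and $T$-periodic in $t$, such that
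\be
\dot p+\xi p'+2\xi'p-\frac{c}{12}\xi'''=0.
\label{wave}
\ee
Every Lie-Poisson equation of the Virasoro group has this form \cite{KW}. KdV is the case $p=\xi$, while $p=\xi-\xi''$ and $p=-\xi''$ give the Camassa-Holm and Hunter-Saxton equations. We impose no such relation between $p$ and $\xi$.

Let $\Diff$ be the group of maps $f:\RR\to\RR$ with $f'>0$ and $f(x+2\pi)=f(x)+2\pi$. It contains the rotations $\cR_\theta(x)\equiv x+\theta$, $\theta\in\RR$. Set
\be
a_f\equiv\frac{f''}{f'},
\qquad
\sfS[f]\equiv a_f'-\frac12a_f^2,
\qquad
f\cdot k\equiv k\,\big((f^{-1})'\big)^2-\frac{c}{12}\sfS[f^{-1}],
\label{defs}
\ee
where $k$ is a constant and $\sfS$ is the Schwarzian derivative. When $p=f\cdot k$, we say that $f$ \emph{uniformizes} $p$. As in \cite{OK}, the initial profile is assumed to be \emph{amenable} and \emph{generic}, meaning that
\be
p(0)=g_0\cdot k\quad\text{for some }g_0\in\Diff,
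\qquad
k\neq-\frac{n^2c}{24}\quad\text{for }n=1,2,\dots
\label{hyp}
\ee
The \emph{reconstruction} of the wave is the path $g_t$ that starts at $g_0$ and solves
\be
\dot g_t(x)=\xi\big(g_t(x),t\big).
\label{rec}
\ee
Since $\xi$ is smooth and periodic, $g_t$ exists for all $t$ and belongs to $\Diff$. The result to be proved is the following.

\medskip
\noindent\textbf{Theorem} (Oblak and Kozyreff \cite[secs.\ 3.2--3.3]{OK})\textbf{.}
{\it The map $g_0^{-1}\circ g_T$ is a rotation by some angle $\Delta\phi$, and every solution of $\dot x=\xi(x,t)$ has the drift velocity $v_{\mathrm{Drift}}\equiv\lim_{t\to\infty}x(t)/t=\Delta\phi/T$. For any path $f_t$ in $\Diff$ such that $f_t\cdot k=p(t)$, for example $f_t=g_t$, one has}
\be
\boxed{
\begin{aligned}
k\Delta\phi
={}&
\underbrace{\int\frac{\dd t\,\dd x}{2\pi}\,\xi p}_{\text{Dynamical}}
+\underbrace{kf_0^{-1}(f_T(0))-\int\frac{\dd t\,\dd x}{2\pi}\,\frac{\dot f}{f'}\bigg[k+\frac{c}{24}\bigg(\frac{f''}{f'}\bigg)'\bigg]}_{\text{Berry}}\\
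&\underbrace{{}-\frac{c}{24}\int\frac{\dd t\,\dd x}{2\pi}\,\frac{\der_tg^{-1}}{(g^{-1})'}\bigg(\frac{(g^{-1})''}{(g^{-1})'}\bigg)'}_{\text{Anomalous}}.
\end{aligned}}
\label{main}
\ee
{\it If $p=\cI\xi$ for a fixed symmetric linear operator $\cI$, then $\int\dd x\,\xi p$ is constant in time. In particular, the dynamical phase of KdV is $\frac{T}{2\pi}\int\dd x\,p^2$.}
\medskip

The idea of the proof is to rewrite $p=f\cdot k$ so that $f$ and $f^{-1}$ appear on the same footing, as in eq.\ \eqref{key} below. One side of that equation is the square bracket in \eqref{main}. The other side produces the dynamical and anomalous terms.

Each ingredient has a precedent. Comparing the true motion with an arbitrary lift of the reduced motion is the usual way to do reconstruction \cite{MMR}; it is applied to travelling waves in \cite[sec.\ 4.1]{OK} and \cite{Oblak20}. Passing from $f$ to $f^{-1}$ is how Alekseev and Shatashvili relate the geometric action to Polyakov's \cite{AS89,AS18}. The shifted momentum on the right of \eqref{key} occurs in the Clebsch representation of Holm and Tyranowski \cite{HT}. The two facts of section \ref{sec22} are classical \cite{LP,Witten,KW}. Our contribution is the observation that these pieces give \eqref{main} directly, with no symplectic form, central extension or group cocycle.

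\paragraph{Plan of the paper.} The whole proof is contained in sections \ref{sec2} and \ref{sec31}, and it uses no result from the references. Section \ref{sec32} lists some by-products, section \ref{sec4} recovers the formulas for travelling waves, and section \ref{sec5} concludes. Appendix \ref{appa} treats the abstract version of \eqref{main} for other groups, which our proof does not need.

\section{Uniformizing maps and reconstruction}
\label{sec2}

We first put the condition $p=f\cdot k$ in symmetric form. We then show that $g_t$ uniformizes the wave at all times, and that it is the only map to do so up to rotations.

\subsection{Splitting the Schwarzian derivative}
\label{sec21}

Differentiating $\log(f\circ h)'=(\log f')\circ h+\log h'$ once, then twice, gives
\be
a_{f\circ h}=h'\,(a_f\circ h)+a_h,
\qquad
a_{f\circ h}'=h'^2\,(a_f'\circ h)+h'\,(a_f\circ h)\,a_h+a_h'.
\label{chain}
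\ee
Subtracting half the square of the first equation from the second yields the familiar rule
\be
\sfS[f\circ h]=h'^2\,\big(\sfS[f]\circ h\big)+\sfS[h].
\label{schw}
\ee
Apply these formulas to the composition $f^{-1}\circ f$, for which all left-hand sides vanish. Eq.\ \eqref{schw} gives $f'^2\,(\sfS[f^{-1}]\circ f)=-\sfS[f]$, so $p=f\cdot k$ is equivalent to
\be
k+\frac{c}{12}\sfS[f]=f'^2\,(p\circ f).
\label{unif}
\ee
Eqs.\ \eqref{chain} give $f'\,(a_{f^{-1}}\circ f)=-a_f$, and then
\be
f'^2\,(a_{f^{-1}}'\circ f)=a_f^2-a_f'=a_f'-2\sfS[f].
\label{split}
\ee
Eliminating $\sfS[f]$ between \eqref{unif} and \eqref{split}, we find that $p=f\cdot k$ is equivalent to
\be
\boxed{\;
k+\frac{c}{24}\,a_f'
=
f'^2\,\Big(p+\frac{c}{24}\,a_{f^{-1}}'\Big)\circ f.\;}
\label{key}
\ee

\subsection{Transport and uniqueness}
\label{sec22}

\paragraph{The reconstruction uniformizes the wave.} Eq.\ \eqref{rec} implies $\der_t\log g'=\xi'\circ g$. Hence $\dot a_g=g'\,(\xi''\circ g)$ and $\der_t\sfS[g]=\dot a_g'-a_g\dot a_g=g'^2\,(\xi'''\circ g)$. By the wave equation \eqref{wave},
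\be
\der_t\Big(g'^2\,(p\circ g)-\frac{c}{12}\sfS[g]\Big)
=
g'^2\,\Big(\dot p+\xi p'+2\xi'p-\frac{c}{12}\xi'''\Big)\circ g=0.
\ee
The conserved expression equals $k$ at $t=0$, by \eqref{hyp} and \eqref{unif}. Thus $p(t)=g_t\cdot k$ for all $t$.

\paragraph{Two uniformizing maps differ by a rotation.} Suppose that $f$ and $f\circ h$ both satisfy \eqref{unif}, with the same $p$ and $k$. Then \eqref{schw} gives $k+\frac{c}{12}\sfS[h]=kh'^2$. In terms of the positive periodic function $\eta\equiv1/h'$, for which $a_h=-\eta'/\eta$, this reads
\be
k\eta^2-\frac{c}{12}\Big(\eta\eta''-\frac12\eta'^2\Big)=k.
\ee
Differentiate and divide by $\eta$ to get $c\,\eta'''=24k\,\eta'$. The Fourier coefficients of $\eta$ therefore obey $n(24k+cn^2)\eta_n=0$. By genericity \eqref{hyp}, $\eta$ is constant. Since $h(x+2\pi)=h(x)+2\pi$, it follows that $h'=1$, so $h$ is a rotation.

\section{Geometric phases and drift}
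\label{sec3}

We can now compare the reconstruction $g_t$ with any other path of uniformizing maps. The two differ by one time-dependent angle, whose rate of change follows from \eqref{key}.

\subsection{Proof of the theorem}
\label{sec31}

\paragraph{Rotation angle.} Let $f_t\cdot k=p(t)$ for $0\leq t\leq T$. By section \ref{sec22},
\be
g_t(x)=f_t\big(x+\theta(t)\big),
\label{fact}
\ee
where $\theta(t)=f_t^{-1}(g_t(0))$ is smooth. Since $p(T)=p(0)$, the map $f_0^{-1}\circ f_T$ is also a rotation, and its angle is its value at $0$. Consequently $g_0^{-1}\circ g_T$ is the rotation by
\be
\Delta\phi=f_0^{-1}(f_T(0))+\theta(T)-\theta(0).
\label{angle}
\ee

\paragraph{The three phases.} Inserting \eqref{fact} in \eqref{rec} gives
\be
\frac{\dot f}{f'}+\dot\theta=\frac{\xi\circ f}{f'}.
\label{vel}
\ee
Multiply \eqref{key} by \eqref{vel}, side by side, and average over $x$. On the left, $\dot\theta\,a_f'$ drops out because $a_f$ is periodic. On the right, one factor $f'$ remains, and it is the Jacobian of the substitution $x\mapsto f(x)$ in a periodic integrand. We obtain
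\be
k\dot\theta+\int\frac{\dd x}{2\pi}\,\frac{\dot f}{f'}\Big(k+\frac{c}{24}a_f'\Big)
=
\int\frac{\dd x}{2\pi}\,\xi p+\frac{c}{24}\int\frac{\dd x}{2\pi}\,\xi\,a_{f^{-1}}'.
\label{rate}
\ee
In the last term, $a_{f^{-1}}=a_{g^{-1}}$ because $g^{-1}=f^{-1}-\theta$. Also $\xi=-\der_tg^{-1}/(g^{-1})'$, as one sees by differentiating $g_t^{-1}(g_t(x))=x$ in $t$. Integrating \eqref{rate} over $[0,T]$ and using \eqref{angle} now yields eq.\ \eqref{main}.

\paragraph{Drift velocity.} The paths $g_{t+T}$ and $g_t\circ\cR_{\Delta\phi}$ both solve \eqref{rec} and agree at $t=0$, so they coincide. Any particle trajectory is $x(t)=g_t(y)$ for some $y$, whence $x(s+NT)=g_s(y+N\Delta\phi)$ for every integer $N$. As $g_s(z)-z$ is bounded for $s\in[0,T]$ and $z\in\RR$, we conclude that $x(t)=t\,\Delta\phi/T+O(1)$. In particular, $\Delta\phi$ is the Poincar\'e rotation number of the map $x(0)\mapsto x(T)$.

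\paragraph{Energy.} If $p=\cI\xi$ with $\cI$ symmetric, then $\der_t\int\dd x\,\xi p=2\int\dd x\,\xi\dot p$. This vanishes, since \eqref{wave} gives $\xi\dot p=\big(\frac{c}{12}\xi\xi''-\frac{c}{24}\xi'^2-\xi^2p\big)'$. The theorem is proved.\hfill$\blacksquare$

\subsection{Remarks}
\label{sec32}

\begin{enumerate}
\item[(i)] The Berry term in \eqref{main} does not depend on the choice of $f_t$, since no other term does. Its integrand is linear in $\dot f$, so it is also unchanged when time is reparametrized. It thus depends only on the oriented loop traced by $p$. Its interpretation as a symplectic flux and as a quantum phase is explained in \cite{Oblak17}.

\item[(ii)] The anomalous phase can be computed without solving \eqref{rec}. By section \ref{sec22}, the density $\rho\equiv(f_t^{-1})'$ is determined by $k$ and the profile $p(t)$ at that instant, and by \eqref{rate} the anomalous phase is $\frac{c}{48\pi}\int\dd t\,\dd x\,\xi\,(\log\rho)''$. Moreover, $\der_tg^{-1}=-\xi\rho$ and $g_T^{-1}=g_0^{-1}-\Delta\phi$, so
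\be
\Delta\phi=\int\dd t\,\xi(x,t)\,\rho(x,t)\qquad\text{for every }x.
\ee
This is an instance of the classical expression of a rotation number through an invariant measure \cite[sec.\ 2.2.2]{Navas}. It fixes $\Delta\phi$ even for $k=0$, where \eqref{main} holds but no longer contains $\Delta\phi$.

\item[(iii)] The conclusion of \cite{OK} raises the case of waves that repeat only up to a shift, possibly an irrational multiple of $2\pi$. Suppose $p(x,t+T)=p(x-wT,t)$, and likewise for $\xi$. Then $p(x+wt,t)$ and $\xi(x+wt,t)-w$ are $T$-periodic and again satisfy \eqref{wave}, so the theorem applies to them. If $\Delta\phi$ is their angle, the drift velocity of the original wave is $w+\Delta\phi/T$.
\end{enumerate}

\section{Drift and phases of travelling waves}
\label{sec4}

As an illustration, we recover the formulas of \cite[secs.\ 4.1--4.2]{OK}. Let $\xi=p=p(x-vt)$ be a non-constant travelling KdV wave that satisfies \eqref{hyp}, with $v\neq0$ and $T=2\pi/|v|$. We choose $f_t(x)=g_0(x)+vt$, so that $f_0^{-1}(f_T(0))=vT$.

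\paragraph{Total drift.} Eq.\ \eqref{vel} becomes $\dot\theta(t)=(p(x)-v)\,(g_0^{-1})'(x)$. Both sides must equal a constant $\cV$, which is non-zero because $p$ is not constant. Since $(g_0^{-1})'$ has mean one, eq.\ \eqref{angle} gives
\be
v_{\mathrm{Drift}}=v+\cV,
\qquad
\frac1{\cV}=\int\frac{\dd x}{2\pi}\,\frac1{p-v}.
\ee

\paragraph{Separate phases.} Multiplying \eqref{key} by $\dot f/f'=v/f'$ and averaging shows that the integral on the left of \eqref{rate} is $v$ times the mean of $p$. For the anomalous term, use $a_{g_0^{-1}}=-p'/(p-v)$ and integrate by parts. Eq.\ \eqref{main} then reads
\be
k\,v_{\mathrm{Drift}}
=
\underbrace{\int\frac{\dd x}{2\pi}\,p^2}_{\text{Dynamical}}
+\underbrace{kv-v\int\frac{\dd x}{2\pi}\,p}_{\text{Berry}}
+\underbrace{\frac{c}{24}\int\frac{\dd x}{2\pi}\,\frac{p'^2}{p-v}}_{\text{Anomalous}}.
\ee
For the evaluation of these integrals on cnoidal waves, see \cite[sec.\ 4.3]{OK}.

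\section{Conclusion and outlook}
\label{sec5}

The phase formula of \cite{OK} is the integral of the product of two pointwise identities, \eqref{key} and \eqref{vel}. This also accounts for the resemblance between the Berry and anomalous terms: they come from the two halves of one Schwarzian derivative, separated in \eqref{split}.

Genericity was used once, to show that $\eta$ is constant. For the exceptional values $k=-n^2c/24$, the modes $\eta_{\pm n}$ survive and $g_0^{-1}\circ g_T$ need not be a rotation. These values are excluded in \cite{OK} and here alike. Eq.\ \eqref{key} still holds for them, so it may be a useful starting point for that case.

\appendix
\section{Other centrally extended groups}
\label{appa}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

In \cite[sec.\ 2.4]{OK}, an abstract phase formula is derived on the way to \eqref{main}. Its Berry term is defined as a loop integral, so any proof must involve that loop. For completeness we give the argument, which is that of \cite{Montgomery,OK} with two steps removed: it needs neither the cotangent bundle nor the equation of motion of the central coordinate.

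\paragraph{Setting.} Let $\widehat G=G\times\RR$ be a Lie group with product $(f,\alpha)(g,\beta)=(fg,\alpha+\beta+\sfC(f,g))$ and inverse $(g,\alpha)^{-1}=(g^{-1},-\alpha)$. Let $\hat k=(k,c)$ be a coadjoint vector whose stabilizer is $H\times\RR$, where $H=\{e^{\theta\xi_0}\}$ is a circle subgroup on which $\sfC$ vanishes. Consider a path $\hat g_t=(g_t,\alpha_t)$ such that $\hat p=(p,c)\equiv\mathrm{Ad}^*_{\hat g}\hat k$ is $T$-periodic, and put $\xi\equiv\dot g\,g^{-1}$. Periodicity implies $g_0^{-1}g_T=e^{\Delta\phi\,\xi_0}$ for some angle $\Delta\phi$. The path is therefore closed by the segment
\be
\hat g_T\,\big(e^{-s\Delta\phi\,\xi_0},sb\big),\quad 0\leq s\leq1,
\qquad
b\equiv\alpha_0-\alpha_T+\sfC(g_T^{-1},g_0).
\ee
The Berry phase $\cB$ is the integral of $\langle\hat k,\hat g^{-1}\dd\hat g\rangle$ around the resulting loop.

\paragraph{Phase formula.} The closing segment contributes $cb-\langle k,\xi_0\rangle\Delta\phi$ to $\cB$. Along $\hat g_t$, the definition of the coadjoint action and the group law give
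\be
\langle\hat k,\hat g^{-1}\der_t\hat g\rangle
=\langle\hat p,\der_t\hat g\,\hat g^{-1}\rangle
=\langle p,\xi\rangle+c\dot\alpha+c\,\der_\tau\big|_{\tau=t}\sfC(g_\tau,g_t^{-1}).
\ee
When the two contributions are added, $\alpha$ cancels whatever its time dependence, leaving
\be
\langle k,\xi_0\rangle\Delta\phi
=
\int\dd t\,\langle p,\xi\rangle-\cB
+c\int\dd t\,\der_\tau\big|_{\tau=t}\sfC(g_\tau,g_t^{-1})+c\,\sfC(g_T^{-1},g_0).
\ee
If $p=\cI\xi$ with $\cI$ symmetric, then $\der_t\langle p,\xi\rangle=2\langle\dot p,\xi\rangle=-2\langle\hat p,[(\xi,0),(\xi,0)]\rangle=0$. The first term is then $T\langle p,\cI^{-1}p\rangle$, and we have the formula of \cite[sec.\ 2.4]{OK}.

\end{document}
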